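\documentclass[11pt,draftcls,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\prob}[1]{\Pr\left\{#1\right\}}

\begin{document}
\title{The Exact Information Rate of the Plenoptic Function in the Random Walk Model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A camera that sees $L\ge2$ pixels of a random wall and moves by a Bernoulli random walk is a basic model for the plenoptic function. Da Cunha, Do and Vetterli gave upper and lower bounds on the entropy rate of the resulting video. We determine this rate exactly, as an explicit series, for every window length, every drift and every i.i.d.\ wall on a finite alphabet. The formula also holds for Markov walls of order at most $L$ and, when the walk is symmetric, for all stationary walls. For the remaining stationary walls it holds up to an explicit error.

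For i.i.d.\ walls we also find the cost of finite memory. For the symmetric walk, a coder with memory $t$ loses asymptotically $H(X)\sqrt{2/(\pi t)}$ bits per frame. With drift, the loss is exponentially small. Finally, for walls that change over time, we determine up to a constant factor how much is wasted by coding the motion separately, and we compute the exponent of this loss in $L$.
\end{abstract}

\section{Introduction}

\subsection{Background}
A moving camera records a slice of the plenoptic function \cite{AB}. Its output carries two kinds of information: where the camera went, and what was there to be seen. A hybrid coder pays for these separately, by sending first the motion and then the newly uncovered part of the scene. This is wasteful whenever different motions, possibly in front of different scenes, produce the same frames. To know the information rate of the video, one has to measure this waste.

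\subsection{Prior art}
Da Cunha, Do and Vetterli \cite{CDV} introduced a model in which the question is precise. A window of $L\ge2$ pixels moves along an i.i.d.\ wall $X$ by steps $\pm1$, the less likely step having probability $p$. Their Theorem~1 states that the entropy rate of the video $V$ satisfies
\begin{equation}\label{eq:old}
H(p)+(1-2p)H(X)-H(P_e)\le H(V)\le H(p)+(1-2p)H(X),
\end{equation}
where $P_e$ is the probability of error in estimating one step from two consecutive frames. For odd $L$ they show that $H(P_e)$ can be replaced by $H(p)\prob{A_L}$, where $A_L$ is the event that $L+1$ given consecutive pixels have period two. They prove related bounds for finite memory and for changing walls, and they leave stationary walls open. We know of no later improvement of (\ref{eq:old}).

The video is a windowed version of the color record of a random walk in random scenery; see \cite{dHS} for a survey. That literature concentrates on ergodic properties and on reconstruction. We borrow from Matzinger \cite{Mat} the idea of reading a distance from the fastest observed crossing. When the steps are observed, the role of the scenery entropy at scale $\sqrt t$ is well known \cite{Aar,Aus}.

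Entropy rates of hidden Markov processes are seldom explicit \cite{Bla}, although series are available when some output symbol reveals the hidden state \cite{MMN}. Our decomposition is closest in spirit to the run-by-run analysis of sticky channels \cite{Mit}. A rate decomposition with a penalty for unknown segmentation also appears in recent work on nanopore channels \cite{MV}. In those channels the reader only moves forward. Here it returns to each run a random number of times and from either side.

\subsection{Paper contributions}
Our starting point is the observation in \cite{CDV} that a step is ambiguous only where the wall has period two. We group such places into \emph{cells}. The video shows every passage from one cell to another, and it hides only the sizes of the cells and the motion inside them. For a Markov wall we show that these hidden quantities are conditionally independent from cell to cell. This leads to three results.
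\begin{itemize}
\item Theorem~\ref{thm:main} replaces (\ref{eq:old}) by an identity on its whole range of parameters, and extends it to walls with memory.
\item Theorem~\ref{thm:memory} describes the convergence of the finite-memory rate to $H(V)$.
\item Theorem~\ref{thm:dyn} gives the order of the slack for a changing wall.
\end{itemize}

Section~\ref{sec:setup} introduces the model and the cells. Section~\ref{sec:static} treats the static wall and Section~\ref{sec:dyn} the changing wall. Section~\ref{sec:conc} lists what remains open.

\section{Definitions and Problem Setup}\label{sec:setup}

\subsection{Model}
Logarithms are in base two unless written $\ln$. Fix $L\ge2$ and $0<p\le1/2$, and put $q=1-p$.

\begin{definition}
The \emph{wall} $X=(X_n:n\in\mathbb Z)$ is a stationary process on a finite alphabet $\mathcal X$ of size $K$. The \emph{walk} is $W_t=N_1+\dots+N_t$, where the steps are i.i.d.\ and independent of $X$, with $\prob{N_i=1}=q$ and $\prob{N_i=-1}=p$. The \emph{frame} at site $n$ is $Y_n=(X_n,\dots,X_{n+L-1})$, and the \emph{video} is $V_t=Y_{W_t}$.
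\end{definition}

This is the mirror image of the convention in \cite{CDV}, so that the drift points to the right. We write $V^t=(V_0,\dots,V_t)$ and $W^t=(W_0,\dots,W_t)$. The video is stationary, and its entropy rate is
\[
H(V)=\lim_{t\to\infty}H(V^t)/t=\lim_{t\to\infty}H(V_t|V^{t-1}).
\]
Let $h$ be the entropy rate of the wall, and let $h_L=H(X_L|X_0,\dots,X_{L-1})$. Then $h_L\ge h$, with equality if the wall is Markov of order at most $L$.

We exclude two trivial situations. If $p=0$, then $H(V)=h$. If the whole wall has period two, then the video is periodic, so we assume that this event has probability zero. For an i.i.d.\ wall we write $\mu_x=\prob{X_0=x}>0$ and $\mu_*=\max_x\mu_x<1$.

\subsection{Blind edges and cells}
\begin{definition}
The edge $\{n,n+1\}$ is \emph{blind} if $X_i=X_{i+2}$ for $n\le i\le n+L-2$, and \emph{visible} otherwise. The \emph{cells} are the intervals into which $\mathbb Z$ is cut by the visible edges. They are numbered from left to right, and cell $0$ contains the origin.
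\end{definition}

By Poincar\'e recurrence, all cells are almost surely finite. Let $M(n)$ be the size of the cell containing $n$, and let $M=M(0)$. Put
\[
\nu(u,m)=\prob{\{0,\dots,m-1\}\text{ is a cell and }Y_0=u},\qquad \nu_m=\sum_u\nu(u,m).
\]
Then $\prob{M=m}=m\nu_m$. For an i.i.d.\ wall, $\nu_m\le K^2\mu_*^m$.

Set $\sigma_t=N_t$ if step $t$ crosses a visible edge, and $\sigma_t=0$ otherwise. The camera is in cell $J_t=\sigma_1+\dots+\sigma_t$ at time $t$.

\begin{lemma}\label{lem:see}
In a cell of size at least two, the frames alternate between two words $u=(x,y,x,\dots)$ and $\bar u=(y,x,y,\dots)$, where possibly $x=y$. Moreover, $\sigma_t$ is a function of $(V_{t-1},V_t)$.
\end{lemma}
\begin{IEEEproof}
The first claim follows from the definition, because $L\ge2$. Say that $u'$ \emph{follows} $u$ if $u'_i=u_{i+1}$ for $1\le i<L$. The frame $Y_{n+1}$ always follows $Y_n$, while $Y_n$ follows $Y_{n+1}$ exactly when the edge is blind. Hence $\sigma_t=0$ if $V_{t-1}$ and $V_t$ follow each other. Otherwise exactly one follows the other, and this gives the sign of the step.
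\end{IEEEproof}

\subsection{Properties of the random walk in a cell}
A \emph{sojourn} is a maximal run of consecutive times spent in one cell. A sojourn of $k+1$ frames has $k$ \emph{inner steps}. Let $a_m(k)$ and $b_m(k)$ count the nearest-neighbor paths of $k$ steps in $\{1,\dots,m\}$ from $1$ to $1$ and from $1$ to $m$, respectively. With $0\log0=0$, define
\begin{align}
g_m(k)={}&2(pq)^{k/2+1}a_m(k)\log a_m(k)\nonumber\\
&+(p^{m+1}+q^{m+1})(pq)^{(k-m+1)/2}\,b_m(k)\log b_m(k),\label{eq:g}
\end{align}
and $g_m=\sum_{k\ge0}g_m(k)$. Each coefficient in (\ref{eq:g}) is the probability of a single path, including its entry and exit steps, summed over the two sides of entry. Clearly $g_1=g_2=0$. For $m\ge3$ we have $g_m>0$, because $a_m(4)=2$.

\begin{definition}
A \emph{record} is a list $o=((k_1,s_1),\dots,(k_r,s_r))$ with integers $k_i\ge0$, signs $s_i\in\{-,+\}$, and $s_r=+$. With $s_0=-$, put
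\[
C_m(o)=\prod_{i:\,s_i=s_{i-1}}a_m(k_i)\prod_{i:\,s_i\ne s_{i-1}}b_m(k_i).
\]
\end{definition}

Suppose $p<1/2$. A cell $j\ge1$ is first entered from the left and is eventually left for good on the right. Its record $O_j$ lists, for each sojourn in it, the number of inner steps and the side of exit. Each sojourn after the first begins on the side where the previous one ended. Thus $C_m(o)$ counts the inner motions that produce $o$ in a cell of size $m$.

Every record contains a crossing. So the sizes $m$ with $C_m(o)>0$ are finite in number and have the same parity. If $m=1$ is among them, then all $k_i$ vanish and it is the only one.

\begin{lemma}\label{lem:record}
Let $p<1/2$. Given the wall, the record of a cell of size $m$ contained in $[1,\infty)$ has law
\begin{equation}\label{eq:P}
P_m(o)=(q-p)\,p^{r-1}q^{m-1}(pq)^{(k-m+1)/2}\,C_m(o),\qquad k=\textstyle\sum_ik_i.
\end{equation}
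\end{lemma}
\begin{IEEEproof}
The walk returns with probability $1$ after an exit to the left, and with probability $p/q$ after an exit to the right \cite{Fel}. So an exit followed by a return has probability $p$ on either side, and the final exit has probability $q(1-p/q)=q-p$. The $k$ inner steps have total displacement $m-1$. Hence each inner motion contributes $q^{m-1}(pq)^{(k-m+1)/2}$. The strong Markov property gives (\ref{eq:P}).
\end{IEEEproof}

\section{Information Rates for a Static Reality}\label{sec:static}

\subsection{Lossless information rates}
Sending the trajectory and the new pixels costs $H(p)+(1-2p)h$ bits per frame. Two savings are possible. First, even a viewer who knows the wall cannot follow the camera inside a cell. We will see that this saves
\begin{equation}\label{eq:DW}
\Delta_W=\sum_{m\ge3}\nu_m\,g_m
\end{equation}
bits per frame. Second, a slow crossing of a short cell looks like a fast crossing of a long one, so the video does not determine the wall. Given the leftmost frame $u$ and the record $o$ of a cell, its size has posterior law
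\[
Q(m|u,o)=\frac{\nu(u,m)P_m(o)}{\sum_{m'}\nu(u,m')P_{m'}(o)} .
\]
The corresponding uncertainty per site is
\begin{equation}\label{eq:DX}
\Delta_X=\sum_{u,m,o}\nu(u,m)P_m(o)\log\frac1{Q(m|u,o)} .
\end{equation}
Gibbs' inequality against the law $2^{-m}$ gives $\Delta_X\le\sum_m m\nu_m=1$. For $p=1/2$ we set $\Delta_X=0$. The main theorem says that, for Markov walls, these two savings account for everything.

\begin{theorem}\label{thm:main}
Let $L\ge2$ and $0<p\le1/2$. If the wall is i.i.d.\ or Markov of order at most $L$, or if the wall is any stationary process and $p=1/2$, then $H(V)=H^*$, where
\begin{equation}\label{eq:main}
H^*=H(p)-\Delta_W+(1-2p)(h-\Delta_X).
\end{equation}
For every stationary wall and every $p$,
\begin{equation}\label{eq:sandwich}
H^*\le H(V)\le H^*+(1-2p)\min\{\Delta_X,\ h_L-h\}.
\end{equation}
\end{theorem}

The proof rests on three lemmas. We will also use the \emph{coding bound} $H(A|B)\le-\E\log\hat Q(A|B)$, valid for any conditional law $\hat Q$.

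Let $I_t$ be the interval visited up to time $t$, let $R_t$ be its size, and let $Z_t=(I_t,(Y_n)_{n\in I_t})$ be the part of the wall that has been seen. Doob's inequality gives
\begin{equation}\label{eq:doob}
\E\max_{s\le t}|W_s-(1-2p)s|=O(\sqrt t),
\end{equation}
so $\E R_t=(1-2p)t+O(\sqrt t)$. For $p=1/2$, step $t$ reaches a new site with probability asymptotic to $\sqrt{2/(\pi t)}$ \cite{Fel}, so $\E R_t\sim\sqrt{8t/\pi}$.

\begin{lemma}\label{lem:split}
We have $H(Z_t)=(h+o(1))\E R_t$ and
\begin{equation}\label{eq:split}
H(V^t)=tH(p)-H(W^t|V^t,X)+(h+o(1))\E R_t-H(Z_t|V^t).
\end{equation}
Moreover, $Z_t$ is determined by $V^t$, the left end of $I_t$, and the numbers $\ell_j$ of visited sites in the visited cells $j$.
\end{lemma}
\begin{IEEEproof}
The entropy of $r$ consecutive frames is $hr+o(r)$, and $H(I_t)=O(\log t)=o(\E R_t)$. This gives the first claim. Since $V^t$ is a function of $(W^t,X)$,
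\[
H(V^t)=tH(p)-H(W^t|V^t,X)+I(X;V^t).
\]
Given $Z_t$, the video $V^t$ is a function of $W^t$, which is conditionally independent of $X$. Hence $I(X,I_t;V^t)=I(Z_t;V^t)$. This differs from $I(X;V^t)$ by at most $H(I_t)$, and (\ref{eq:split}) follows.

The left end of $I_t$ and the $\ell_j$ tell us which visited sites belong to which cell. For each visited cell the video gives a time $s$ spent there, and $W_s\equiv s\pmod2$. By Lemma~\ref{lem:see}, the frame $V_s$ then determines all the frames of that cell.
\end{IEEEproof}

\begin{lemma}\label{lem:path}
We have $H(W^t|V^t,X)=t\Delta_W+o(t)$. If the wall is i.i.d.\ and $p=1/2$, the error is $O(1)$.
\end{lemma}
\begin{IEEEproof}
Given $X$, the cell $J_s$ and the parity of $s$ determine $V_s$. So conditioning on $(V^t,X)$ is the same as conditioning on $(\sigma_1,\dots,\sigma_t,X)$. This fixes the position of the walk at both ends of every visible step. The stretches between consecutive visible steps are then conditionally independent. Each is uniform over the $a_m(k)$ or $b_m(k)$ paths that fit, because these paths have equal probability.

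A sojourn with $k$ inner steps, together with its entry and exit steps, can be placed in $(t-k-1)^+$ ways among the first $t$ steps. At any fixed time, the camera is immediately to the left of a cell of size $m$ with probability $\nu_m$, and likewise on the right. Therefore
\[
H(W^t|V^t,X)=\sum_m\nu_m\sum_k(t-k-1)^+g_m(k)+\varepsilon_t ,
\]
where $\varepsilon_t$ comes from the steps before the first visible step and after the last one. These cost at most one bit each. By stationarity,
\[
0\le\varepsilon_t\le2\sum_{s\le t}\rho_s,\qquad \rho_s=\prob{\sigma_1=\dots=\sigma_s=0}.
\]
Cells are finite, so $\rho_s\to0$. Monotone convergence gives the first claim and shows that $\Delta_W$ is finite.

For $p=1/2$ the error is at most $2\sum_s\rho_s+\sum_m\nu_m\sum_k(k+1)g_m(k)$. Here $g_m(k)$ is at most $k$ times the probability that a sojourn in a cell of size $m$ has $k$ inner steps. The exit time from $m$ sites has mean $O(m^2)$ and second moment $O(m^4)$. Both sums are thus finite when $\nu_m$ decays geometrically.
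\end{IEEEproof}

For $0<j<J_t$, let $M_j$ be the size of cell $j$, let $U_j$ be its leftmost frame, and let $O_j^t$ be the record of the sojourns in it up to time $t$. Both $U_j$ and $O_j^t$ can be read from $V^t$.

\begin{lemma}\label{lem:post}
Suppose the wall is Markov of order at most $L$. There is a conditional law $\tilde Q$, not depending on $t$, such that given $V^t$ the sizes $M_j$, $0<j<J_t$, are independent with laws $\tilde Q(\cdot|U_j,O_j^t)$.
\end{lemma}
\begin{IEEEproof}
The frames $(Y_n)$ form a stationary first-order Markov chain. Call its transition matrix $\Pi$. Put $\theta(u)=\Pi(u,\bar u)\Pi(\bar u,u)$ if $u$ has period two, and $\theta(u)=0$ otherwise.

Fix a video of positive probability. An \emph{explanation} of it is a path $w^t$, together with frames $y_\alpha,\dots,y_\omega$ on the interval $[\alpha,\omega]$ that the path visits, which produce this video. Its probability is
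\begin{equation}\label{eq:weight}
(pq)^{t/2}(q/p)^{w_t/2}\,\prob{Y_0=y_\alpha}\prod_{n=\alpha}^{\omega-1}\Pi(y_n,y_{n+1}).
\end{equation}
An explanation specifies, for each cell $0<j<J_t$, a size $m_j$ and one of $C_{m_j}(O_j^t)$ inner motions. It also specifies the visited sites and the inner motions in the other cells, relative to their visible boundary edges.

These choices can be made independently. Indeed, the record fixes the parity of $m_j$, and hence the frames at both ends of cell $j$. The frames shown during a sojourn depend only on the entry frame and the elapsed time. So replacing the choice in cell $j$ by any other, and shifting the cells to its right accordingly, leaves the video unchanged.

Increasing $m_j$ by two increases $w_t$ by two and inserts the transitions $U_j\to\bar U_j\to U_j$. This multiplies (\ref{eq:weight}) by $\theta(U_j)q/p$. Changing only the inner motion does not affect (\ref{eq:weight}). Summing over inner motions gives the lemma, with
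\[
\tilde Q(m|u,o)\ \propto\ \big(\theta(u)q/p\big)^{\lfloor(m-1)/2\rfloor}C_m(o),\qquad 0^0=1 .
\]
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:main}]
It suffices to prove (\ref{eq:sandwich}). If $p=1/2$, then $H(Z_t|V^t)\le H(Z_t)=O(\sqrt t)$, and Lemmas~\ref{lem:split} and~\ref{lem:path} finish the proof.

Let $p<1/2$ and $n=\lfloor(1-2p)t\rfloor$. By the same lemmas, and since $H(Z_t|V^t)\ge0$, it is enough to show that
\begin{equation}\label{eq:goal}
n\big(\Delta_X-(h_L-h)\big)-o(t)\le H(Z_t|V^t)\le n\Delta_X+o(t).
\end{equation}

\emph{Settled cells.} Let $\xi_t=\min_{s\ge t}W_s$. Call a cell \emph{settled} if it is contained in $[1,\min\{n,\xi_t-1\}]$. The settled cells are $1,\dots,j^*$ for some $0\le j^*\le n$. Each of them satisfies $j<J_t$, $\ell_j=M_j$ and $O_j^t=O_j$.

Let $D_t$ be the number of sites of $[1,n]\cup I_t$ that are not in a settled cell. For any $m_0$, a site $x$ with $m_0<x\le\min\{n,\xi_t\}-m_0$ and $M(x)\le m_0$ is in a settled cell. The variable $W_t-\xi_t$ is geometric, so (\ref{eq:doob}) gives
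\[
\E D_t\le n\prob{M>m_0}+2m_0+O(\sqrt t).
\]
As $m_0$ is arbitrary, $\E D_t=o(t)$.

By Lemma~\ref{lem:record}, among the cells with left end in $[1,n]$, the expected number with leftmost frame $u$, size $m$ and record $o$ is
\begin{equation}\label{eq:count}
n\,\nu(u,m)P_m(o).
\end{equation}
At most $D_t$ of these cells are not settled.

\emph{Upper bound in (\ref{eq:goal}).} Given $V^t$, we describe $Z_t$ as in Lemma~\ref{lem:split}. The left end of $I_t$ and the index $j^*$ cost $O(\log t)$ bits. We code $\ell_j$ with the law $Q(\cdot|U_j,O_j^t)$ if cell $j$ is settled, and with the law $2^{-\ell}$ otherwise. The coding bound and (\ref{eq:count}) give
\[
H(Z_t|V^t)\le\E\sum_{j=1}^{j^*}\log\frac1{Q(M_j|U_j,O_j)}+\E D_t+O(\log t)\le n\Delta_X+o(t).
\]

\emph{Lower bound in (\ref{eq:goal}).} Let $P$ be the true law. Let $\tilde P$ be the law obtained by replacing the wall with the stationary Markov chain of order $L$ that has the same distribution on $L+1$ consecutive pixels. The relative entropy between the two laws of $r$ consecutive frames is
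\[
\sum_{i=L}^{L+r-2}\big(h_L-H(X_i|X_0,\dots,X_{i-1})\big)\le r(h_L-h).
\]
Conditioning on the walk, we see that the relative entropy between the two laws of $(W^t,V^t)$ is at most $(h_L-h)\E R_t$. The pair $(Z_t,V^t)$ is a function of $(W^t,V^t)$. So data processing and the chain rule give
\[
H(Z_t|V^t)\ge\E\log\frac1{\tilde P(Z_t|V^t)}-(h_L-h)\E R_t .
\]
Now $Z_t$ determines the sizes $M_j$ for $0<j<J_t$. Applying Lemma~\ref{lem:post} to $\tilde P$ and keeping only the settled cells, we obtain
\[
\log\frac1{\tilde P(Z_t|V^t)}\ge\sum_{j=1}^{j^*}\log\frac1{\tilde Q(M_j|U_j,O_j)} .
\]
All terms are nonnegative. For each fixed $(u,m,o)$, the expected number of settled cells with these data is (\ref{eq:count}) minus $o(t)$. Fatou's lemma, followed by Gibbs' inequality for each $(u,o)$, yields
\[
\liminf_{t\to\infty}\frac1n\,\E\log\frac1{\tilde P(Z_t|V^t)}\ge\sum_{u,m,o}\nu(u,m)P_m(o)\log\frac1{\tilde Q(m|u,o)}\ge\Delta_X .
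\]
Since $\E R_t=n+o(t)$, this proves (\ref{eq:goal}).
\end{IEEEproof}

\begin{remark}
For a stationary wall, $H(V)=H(p)+(1-2p)h$ holds if and only if no word of length $L+2$ and period two has positive probability. If such a word occurs, then $\Delta_W>0$, while (\ref{eq:sandwich}) gives $H(V)\le H(p)+(1-2p)h-\Delta_W$. If none occurs, all cells have size one or two, the record determines the size, and $\Delta_W=\Delta_X=0$. In particular, for $p>0$ the upper bound in (\ref{eq:old}) is never attained.
\end{remark}

\subsection{The discrete memoryless wall}
For an i.i.d.\ wall, the dependence on $L$ can be separated from the rest. For $p<1/2$ and $m\ge2$, define
\[
e_m(\theta)=\sum_{o:\,C_m(o)>0}P_m(o)\log\sum_{m'}\Big(\frac{\theta q}{p}\Big)^{(m'-m)/2}\frac{C_{m'}(o)}{C_m(o)} ,
\]
and set $e_m=0$ for $p=1/2$. For letters $x,y$ and $n=L+m-1$, put
\[
\nu_{xy}(m)=(1-\mu_y)\,\mu_x^{\lceil n/2\rceil}\mu_y^{\lfloor n/2\rfloor}\,(1-\mu_z),
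\]
where $z=x$ if $n$ is even and $z=y$ if $n$ is odd.

\begin{corollary}\label{cor:iid}
For an i.i.d.\ wall, $H(V)=H(p)+(1-2p)H(X)-\Delta$, where
\begin{equation}\label{eq:iid}
\Delta=\sum_{x,y\in\mathcal X}\ \sum_{m\ge2}\nu_{xy}(m)\big[g_m+(1-2p)\,e_m(\mu_x\mu_y)\big].
\end{equation}
If $n_*$ letters have probability $\mu_*$, then $\Delta\sim\kappa\mu_*^L$ as $L\to\infty$, where
\[
\kappa=n_*^2(1-\mu_*)^2\sum_{m\ge2}\mu_*^{m-1}\big[g_m+(1-2p)\,e_m(\mu_*^2)\big]>0 .
\]
For the uniform wall, $\Delta=\kappa K^{-L}$ for every $L\ge2$.
\end{corollary}
\begin{IEEEproof}
Cells of size one contribute nothing to (\ref{eq:DW}) or (\ref{eq:DX}). A cell of size $m\ge2$ with leftmost frame $u=(x,y,x,\dots)$ corresponds to $n$ alternating pixels, with a pixel that breaks the pattern on each side. Hence $\nu(u,m)=\nu_{xy}(m)$ and $\nu(u,m+2)=\mu_x\mu_y\,\nu(u,m)$. Substituting this and (\ref{eq:P}) into (\ref{eq:DX}) gives (\ref{eq:iid}).

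The bracket in (\ref{eq:iid}) does not depend on $L$. So increasing $L$ by two multiplies the $(x,y)$ term by $\mu_x\mu_y$. The terms with $\mu_x=\mu_y=\mu_*$ sum to $\kappa\mu_*^L$, and the others are $o(\mu_*^L)$.
\end{IEEEproof}

\begin{remark}
All terms of (\ref{eq:iid}) are nonnegative, so every truncation gives an upper bound on $H(V)$. For instance, $a_3(2i)=b_3(2i)=2^{i-1}$ for $i\ge1$, which gives $g_3=2pq$ and $\Delta\ge2pq\,\nu_3$.

The lower bound in (\ref{eq:old}) has the wrong order. Two constant frames do not reveal the step, so the best estimator has $P_e\ge p\mu_*^{L+1}$. Thus $H(P_e)$ exceeds the true slack by a factor that grows at least linearly in $L$.
\end{remark}

\begin{example}
Let the wall be uniform and $p=1/2$. Then
\[
H(V)=1-(K-1)^2\sum_{m\ge3}K^{1-L-m}g_m .
\]
Here $g_3=1/2$, and $g_4=\sum_{k\ge4}2^{-k-1}F_{k-1}\log F_{k-1}\approx1.203$, where $F_k$ are the Fibonacci numbers. A sojourn has $m-1$ inner steps on average, so $g_m\le m$. Hence $1-H(V)=\frac12K^{-L}(1+O(1/K))$. The bound of \cite{CDV} for odd $L$ places this quantity between $0$ and $K^{1-L}$.
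\end{example}

\subsection{Memory constrained coding}
A coder that remembers $t$ frames needs $H(V_t|V^{t-1})$ bits per frame. The bounds on this quantity in \cite{CDV} are at least $H(P_e)$ apart for every $t$, so they do not show how fast it approaches $H(V)$.

\begin{theorem}\label{thm:memory}
Let the wall be i.i.d.\ and let $L\ge2$.
\begin{enumerate}
\item[(i)] If $p=1/2$, then $H(V_t|V^{t-1})-H(V)\sim H(X)\sqrt{2/(\pi t)}$.
\item[(ii)] If $p<1/2$ and $1<z<\min\{q/p,1/\mu_*\}$, then $q/z+pz<1$ and
\[
0\le H(V_t|V^{t-1})-H(V)=O\big((q/z+pz)^t\big).
\]
\end{enumerate}
\end{theorem}
\begin{IEEEproof}
(i) We first show that $H(Z_t|V^t)=o(\sqrt t)$. For a visited cell $j$, let $\hat\ell_j$ be the least number of frames in a sojourn that crosses it from left to right by time $t$, with $\hat\ell_j=\infty$ if there is none. This is a function of $V^t$. Put $d_j=0$ if $\hat\ell_j=\ell_j$, and $d_j=\ell_j$ otherwise. The $d_j$ and $V^t$ determine the $\ell_j$.

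Fix $m_0$ and $\tau$. Suppose that $M(x)\le m_0$ and that by time $t$ the walk has run from $x-m_0$ to $x+m_0$ in $2m_0$ consecutive steps. Then the cell of $x$ has $d_j=0$. Let $\varepsilon$ be the probability that a walk started at $x$ makes no such run within $\tau$ steps. At most $\tau$ sites are first visited after time $t-\tau$. For the others we apply the strong Markov property at the first visit, and obtain
\[
\E\sum_jd_j\le\tau+\big(\prob{M>m_0}+\varepsilon\big)\E R_t .
\]
By recurrence, $\varepsilon\to0$ as $\tau\to\infty$ with $m_0$ fixed. Hence $\E\sum_jd_j=o(\sqrt t)$.

Code each $d_j$ with the geometric law $(1-\delta)\delta^d$. At most $R_t$ cells have been visited, so Lemma~\ref{lem:split} and the coding bound give
\[
H(Z_t|V^t)\le\E R_t\log\frac1{1-\delta}+o(\sqrt t)\log\frac1\delta+O(\log t).
\]
Since $\delta>0$ is arbitrary, $H(Z_t|V^t)=o(\sqrt t)$.

Lemmas~\ref{lem:split} and~\ref{lem:path} now show that
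\[
\sum_{s=1}^t\big(H(V_s|V^{s-1})-H(V)\big)\sim H(X)\sqrt{8t/\pi}.
\]
The summand is nonincreasing in $s$. Its value at $t$ therefore lies between its averages over $(t,(1+\delta)t]$ and $((1-\delta)t,t]$. Letting $t\to\infty$ and then $\delta\to0$ proves (i).

(ii) Extend the walk to negative times. Consider a video that starts at time $-s\le0$ on the left of a visible edge $e$, and that at time $t$ is in the cell immediately to the right of $e$. Its \emph{right part} consists of the two frames at the ends of $e$ and of the pieces of video from each rightward crossing of $e$ to the next leftward crossing, or to time $t$.

An explanation of the video, in the sense of Lemma~\ref{lem:post}, is a pair made of an explanation of the right part and an explanation of the remainder. The weights of the two multiply, because the steps are independent and the frames $(Y_n)$ form a Markov chain. So the probability of the video is a function of the right part times a function of the remainder. Appending a frame changes only the right part. Hence the conditional law of $V_{t+1}$ is a function of the right part, and this function does not depend on $s$.

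Let $S=\max_{s\ge0}W_{-s}$. If $W_t\ge S+M(W_t)$, then the current cell lies to the right of $S$. In that case the videos started at $-s$ and at $0$ have the same right part, and they give the same law for $V_{t+1}$. In any case this law is supported on at most $2K$ frames. Letting $s\to\infty$, we obtain
\[
H(V_{t+1}|V^t)-H(V)\le\log(2K)\,\prob{W_t<S+M(W_t)} .
\]
The variables $W_t$, $S$ and $M(W_t)$ are independent, and the last has the law of $M$. By Markov's inequality the probability is at most $\E z^S\,\E z^M\,(q/z+pz)^t$. Both expectations are finite, since $\prob{S\ge k}=(p/q)^k$ and $\prob{M=m}\le K^2m\mu_*^m$.
\end{IEEEproof}

\section{Information Rates for Dynamic Reality}\label{sec:dyn}

\subsection{Model}
As in \cite{CDV}, let the pixel at each site $n$ evolve as a stationary Markov chain $(X_n^{(t)})_{t\ge0}$ on $\mathcal X$, independently of the other sites and of the walk. Denote its transition matrix by $T$ and its stationary law by $\pi$. We assume that all entries of $T$ are positive. The video is now $V_t=(X^{(t)}_{W_t},\dots,X^{(t)}_{W_t+L-1})$.

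The rate $H(V|W)=\lim_tH(V^t|W^t)/t$ is computed in \cite{CDV}. Theorem~3 there shows that the slack
\[
\Delta=H(p)+H(V|W)-H(V)=\lim_{t\to\infty}H(W^t|V^t)/t
\]
lies between $0$ and $H(P_e)$.

\subsection{Lossless information rates}
Every step is now somewhat ambiguous, so there are no cells. However, the wall forgets its past, and two consecutive frames therefore contain almost all the evidence about the step between them. For $0\le s\le1$, let $\beta(s)$ be the Perron eigenvalue of the matrix
\[
B_s(x,x')=\sqrt{\pi(x)\pi(x')}\sum_yT(x,y)^{1-s}\,T(x',y)^s ,
\]
and let $\beta=\beta(1/2)$.

\begin{theorem}\label{thm:dyn}
There are constants $c,C>0$, depending only on $T$, such that for all $L\ge2$ and $0<p\le1/2$,
\begin{gather}
c\,H(N_1|V_0,V_1)\le\Delta\le H(N_1|V_0,V_1),\label{eq:dyn1}\\
c\,p\,\beta^Le^{-C\sqrt L}\le\Delta\le C\sqrt p\,\beta^L.\label{eq:dyn2}
\end{gather}
\end{theorem}
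\begin{IEEEproof}
Write $N_{\ne i}$ for the steps up to time $t$ other than step $i$. The chain rule gives
\[
\sum_{i=1}^tH(N_i|V^t,N_{\ne i})\le H(W^t|V^t)\le\sum_{i=1}^tH(N_i|V_{i-1},V_i).
\]
The right side yields the upper bound in (\ref{eq:dyn1}).

For the lower bound, fix $i$ and all the steps. The probability of $V^t$ is the product of the probability of $(V_0,\dots,V_{i-1})$, the probability of $(V_i,\dots,V_t)$, and a factor $T^g(x,y)/\pi(y)$ for each pixel that appears in both parts. Here $x$ is the last value of the pixel seen in the first part, $y$ is its first value seen in the second, and $g$ is the time between the two. The first two probabilities do not depend on $N_i$.

The $L-1$ pixels common to $V_{i-1}$ and $V_i$ have $g=1$, and their factors produce exactly the two-frame likelihood ratio. A pixel at distance $d\ge1$ from these has $g\ge d+1$. The numbers
\[
\delta_g=\max_{x,y}\big|\ln\big(T^g(x,y)/\pi(y)\big)\big|
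\]
are nonincreasing and decay geometrically. So the posterior log-odds of $N_i$ given $(V^t,N_{\ne i})$ and given $(V_{i-1},V_i)$ differ by at most $C_0=4\sum_{g\ge2}\delta_g$.

Let $\phi(\lambda)$ be the entropy, in nats, of a bit with log-odds $\lambda$. If $r\le1/2$ is the smaller of its two probabilities, then $|\phi'(\lambda)|=|\lambda|r(1-r)\le r\ln(1/r)\le\phi(\lambda)$. Hence a shift of $\lambda$ by at most $C_0$ changes $\phi$ by a factor of at most $e^{C_0}$. Taking expectations gives $H(N_i|V^t,N_{\ne i})\ge e^{-C_0}H(N_1|V_0,V_1)$, which proves (\ref{eq:dyn1}).

For (\ref{eq:dyn2}) we use the tilting argument behind Chernoff's theorem \cite{CT}. Let $P_\pm$ be the law of $(V_0,V_1)$ given $N_1=\pm1$, and put $\Phi(s)=\sum P_+^sP_-^{1-s}$. The inequalities $2\min\{r,1-r\}\le H(r)\le2\sqrt{r(1-r)}$ give
\begin{equation}\label{eq:bhat}
2p\sum\min\{P_+,P_-\}\le H(N_1|V_0,V_1)\le2\sqrt{pq}\;\Phi(1/2).
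\end{equation}
Write $V_0=(x_1,\dots,x_L)$ and $V_1=(y_1,\dots,y_L)$. In $\Phi(s)$, the sum over $y_i$ contributes $\sum_yT(x_{i-1},y)^{1-s}T(x_{i+1},y)^s$ for $1<i<L$. For $i=1$ and $i=L$ it contributes a factor between two positive constants. What remains is a sum over two interleaved chains with $L-2$ links in total. By the Perron--Frobenius theorem, $\Phi(s)/\beta(s)^L$ lies between two positive constants, uniformly in $s$ and $L$. This proves the upper bound in (\ref{eq:dyn2}).

The function $\beta(s)$ is smooth. It is symmetric about $1/2$, because $B_{1-s}$ is the transpose of $B_s$. Thus $\beta(1/2\pm r)\le\beta e^{O(r^2)}$. Let $\Lambda=\ln(P_+/P_-)$, and let $\E_*$ denote expectation under the law $\sqrt{P_+P_-}/\Phi(1/2)$. For $r=1/(2\sqrt L)$ we get
\[
\E_*e^{\pm r\Lambda}=\Phi(1/2\pm r)/\Phi(1/2)=O(1),
\]
so $\E_*|\Lambda|=O(\sqrt L)$. By Jensen's inequality,
\[
\sum\min\{P_+,P_-\}=\Phi(1/2)\,\E_*e^{-|\Lambda|/2}\ge\Phi(1/2)\,e^{-O(\sqrt L)}.
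\]
Together with (\ref{eq:bhat}) and (\ref{eq:dyn1}), this completes the proof.
\end{IEEEproof}

\begin{example}
Let the wall be binary, with each pixel flipped with probability $p_I\in(0,1)$ at every time step. Then $\beta=\frac12+\sqrt{p_I(1-p_I)}$. Coding the motion separately therefore wastes $\beta^{L+O(\sqrt L)}$ bits per frame. As $p_I\to0$, the base $\beta$ tends to $1/2$, the value given by Corollary~\ref{cor:iid} for the static uniform binary wall.
\end{example}

\section{Conclusion}\label{sec:conc}
For a static i.i.d.\ wall, and more generally for a Markov wall of order at most $L$, the entropy rate of the video is given by (\ref{eq:main}). Separate coding of motion and scene loses exactly two things: the motion inside stretches of period two, and the lengths of those stretches. A symmetric walk eventually measures the lengths, so only the first loss remains, and the formula then holds for every stationary wall.

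Several questions remain open. With drift and a wall that is not Markov of order at most $L$, we have only the two-sided bound (\ref{eq:sandwich}). For a changing wall we have the order of the slack but not its exact value. The case $L=1$, which the definition of the video in \cite{CDV} also excludes, is not covered, because there no single step is visible. We have not treated the rate-distortion function.

\end{document}
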